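\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Nov}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Hg}{\mathrm{Hg}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\Ft}{\mathrm{F}}
\newcommand{\rC}{\tilde C}
\newcommand{\Lt}{\otimes^{\mathrm L}}

\title{Groups with prescribed higher geometric invariants}
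\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\Sigma$-sets of a group form a descending sequence of open cones in its character space. We show that, beyond the lowest degrees, every such sequence occurs. Any open cones $\Omega_3\supseteq\Omega_4\supseteq\cdots$ in $\RR^d$ are the homological $\Sigma$-sets of a group of type $\FP_\infty$. Any uniformly effectively open cones $\Omega_2\supseteq\Omega_3\supseteq\cdots$ are the homotopical $\Sigma$-sets of a group of type $\Ft_\infty$, and this determines exactly which finite sequences $(\Sigma^2,\dots,\Sigma^N)$ occur. We give applications to $\Sigma^\infty$ and to the finiteness lengths of kernels of characters.
\end{abstract}

\tableofcontents

\section{Introduction}

Bieri, Neumann, Strebel and Renz \cite{BNS87,BR88,Ren88} attached to a group $G$ two descending sequences of subsets of $\Hom(G,\RR)$: the homotopical $\Sigma$-sets $\Sigma^n(G)$ and the homological $\Sigma$-sets $\Sigma^n(G;R)$. They decide the finiteness properties of all subgroups containing $[G,G]$. Bux, Hartmann and Quintanilha have extended them to locally compact groups \cite{BHQ24a,BHQ24b}. Castellano and Quintanilha then showed how to transfer them from a Hecke pair to its totally disconnected locally compact (TDLC) completions \cite{CQ25}. In the discrete and the locally compact theory alike, one would like to know what these sequences can look like.

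One general restriction is known. Call $\Omega\subseteq\RR^d$ an \textbf{open cone} if it contains $0$, is invariant under positive scaling, and $\Omega\setminus\{0\}$ is open. Every nonempty $\Sigma$-set is an open cone, for discrete groups \cite{BR88,Ren88} and for locally compact ones \cite[Theorem~D]{BHQ24a}, \cite[Theorem~H]{BHQ24b}. The computed examples suggest much more rigidity. The higher $\Sigma$-sets of right-angled Artin groups \cite{MMV98} and of Thompson's group $F$ \cite{BGK10} are polyhedral. So are those of the matrix groups of Schesler \cite{Sch23} and of their completions \cite{CQ25}, wherever they are known. In degree one, every rational polyhedral set is realised by a finitely presented group, and so are certain finite irrational complements \cite{BNS87}; Kielak proved polyhedrality of $\Sigma^1$ for several large classes \cite{Kie20}.

Our first result says that from degree three on, openness and nesting are the only restrictions on the homological sequence.

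\begin{mainthm}[Homological $\Sigma$-sets]\label{thm:A}
Let $\Omega_3\supseteq\Omega_4\supseteq\cdots$ be any open cones in $\RR^d$. There is a group $G$ of type $\FP_\infty$ with $\Hom(G,\RR)=\RR^d$ such that, for $R=\ZZ$ and $R=\QQ$,
\[\Sigma^2(G;R)=\RR^d\qquad\text{and}\qquad\Sigma^n(G;R)=\Omega_n\quad\text{for all }n\ge3.\]
\end{mainthm}

There are only countably many finitely presented groups, so the homotopical statement needs a computability hypothesis. An open cone is \textbf{effectively open} if, away from $0$, it is the union of a recursively enumerable family of open rational polyhedral cones. A sequence is \textbf{uniformly} so if one algorithm enumerates all the families.

\begin{mainthm}[Homotopical $\Sigma$-sets]\label{thm:B}
Let $\Omega_2\supseteq\Omega_3\supseteq\cdots$ be uniformly effectively open cones in $\RR^d$. There is a group $G$ of type $\Ft_\infty$ with $\Hom(G,\RR)=\RR^d$ such that
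\[\Sigma^1(G)=\RR^d\qquad\text{and}\qquad\Sigma^n(G)=\Omega_n\quad\text{for all }n\ge2.\]
Moreover, open cones $\Omega_2\supseteq\dots\supseteq\Omega_N$ are the sets $\Sigma^2,\dots,\Sigma^N$ of some group of type $\Ft_N$ if and only if each of them is effectively open.
\end{mainthm}

Here $\Hom(G,\RR)$ is identified with $\RR^d$ through an epimorphism $G\to\ZZ^d$. Both results follow from Theorem~\ref{thm:main}, which prescribes $\Sigma^2(G)$ and the homological sequence independently. They settle the corresponding question for locally compact groups too, in the homological case, since discrete groups are locally compact. Non-discrete examples are obtained by taking the product with $\operatorname{SL}_2(\QQ_p)$, which changes neither the homotopical nor the integral homological sets \cite[Theorem~8.2]{BHQ24a}, \cite[Theorem~J]{BHQ24b}. We do not prescribe $\Sigma^1(G)$ or $\Sigma^2(G;R)$: in all our examples these are as large as possible.

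The proof has two parts. The first is linear algebra. For each open cone we build a chain complex of finite type whose Novikov homology vanishes in all degrees on the cone, and is nonzero in degree $0$ off it. We then realise a sum of shifts of such complexes by a space with a group action. The second part turns the space into a group, by the following general result. Its terms are defined in Section~\ref{sec:prelim}.

\begin{mainthm}[From spaces to groups]\label{thm:C}
Let $Q$ be a countable group with a homomorphism to $\ZZ^d$. Suppose $Q$ acts on a connected countable simplicial set $L$ whose augmented chain complex $\rC(L)$ is of finite type over $\ZZ Q$. Then $Q\times\ZZ$ embeds, over $\ZZ^d$, in a group $G$ of type $\FP_\infty$ with $\Hom(G,\RR)=\RR^d$ such that
\[H_k(G;\Nov)\cong H_{k-1}\bigl(\Nov\Lt_{Q\times\ZZ}\rC(L)\bigr)\]
for all $k$ and the Novikov ring $\Nov$ of every nonzero character of $G$. The factor $\ZZ$ acts trivially on $L$ and maps trivially to $\ZZ^d$.
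\end{mainthm}

Several ingredients come from earlier work. Reading $\Sigma$-sets from an auxiliary complex, and using acyclic complexes to separate homotopy from homology, go back to Bestvina--Brady \cite{BB97} and Meier--Meinert--VanWyk \cite{MMV98}. Section~\ref{sec:module} uses a linear form of Higman's rope trick \cite{Hig61}, together with valuations as in the metabelian theory. The use of Thompson's group to keep an infinite product finite is familiar from wreath products \cite{BCK15}. Gaining finiteness properties by an ascending HNN extension is the method of Bartholdi and Mikhailov \cite{BM26}, who embed every countable group in one of type $\FP_n$; the $\Ft_\infty$ form of Higman's theorem is due to OpenAI \cite{OAI26}. Section~\ref{sec:frag} gives a self-contained, functorial version of this method, for which we claim no priority. The main new step is the fixed-point construction of Section~\ref{sec:groups}, which applies it to the stabilisers in all dimensions at once without changing the homology of the space, except by induction.

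\subsection*{Structure of the article}

Section~\ref{sec:prelim} collects criteria for $\Sigma$-sets. The chain complexes and spaces are built in Section~\ref{sec:complexes}. Section~\ref{sec:frag} treats ascending HNN extensions, and Section~\ref{sec:groups} proves Theorem~\ref{thm:C}. Theorems~\ref{thm:A} and~\ref{thm:B} are deduced in Section~\ref{sec:proof}, and Section~\ref{sec:appl} contains applications and questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cones and enumerability}

Fix a free abelian group $A$ with basis $t_1,\dots,t_d$, written multiplicatively, and put $A^*=\Hom(A,\RR)=\RR^d$. A \textbf{group over $A$} is a group with a homomorphism $\pi$ to $A$. Each $\chi\in A^*$ is then also regarded as the character $\chi\circ\pi$. On a product written $A\times D$, the map $\pi$ is the projection.

Let $T_0,T_1,\dots$ be a computable list of the nonempty finite subsets of $A$, and let
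\[U_k=\{\chi\in A^*\mid\chi(t)>0\text{ for all }t\in T_k\}.\]
Every open cone has the form $\{0\}\cup\bigcup_{k\in I}U_k$ with $I\subseteq\NN$. It is effectively open precisely when $I$ can be taken recursively enumerable.

A countable group, module, simplicial set or action is \textbf{enumerable} if its elements can be named by natural numbers, possibly with repetitions, so that the structure maps are computable on names and equality is recursively enumerable. For groups this means having a recursively enumerable presentation. Enumerability is preserved by products, by passing to recursively enumerable subobjects, by imposing a recursively enumerable set of relations, and by direct limits of uniformly given sequences.

We write $\Hg$ for Higman's four-generator group. It is nontrivial and acyclic, and has a finite classifying space \cite{DV73}.

\subsection{Novikov homology}

Modules are left modules unless used as coefficients, and $K[j]$ is the complex $K$ shifted up by $j$. A complex of $\ZZ G$-modules is \textbf{of finite type} if it is quasi-isomorphic to a bounded-below complex of finitely generated projective modules. This class is closed under shifts, cones and induction. It contains every bounded-below complex of $\FP_\infty$-modules, and a module belongs to it precisely if it is $\FP_\infty$.

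Let $G$ be a group over $A$, let $\chi\ne0$ and let $R\in\{\ZZ,\QQ\}$. The \textbf{Novikov ring} $\Nov=\Nov_\chi(G;R)$ consists of the formal sums $\sum r_gg$ in which, for each $c\in\RR$, only finitely many $g$ with $\chi(g)\le c$ occur. If $\nu\in RG$ is supported where $\chi>0$, then $1-\nu$ is a unit of $\Nov$. If $G$ is of type $\FP_\infty$ and $\pi$ is onto, Sikorav's criterion \cite[Appendix]{Bie07}, \cite{Fis24} says that
\begin{equation}\label{eq:sikorav}
\chi\in\Sigma^n(G;R)\iff H_k(G;\Nov)=0\text{ for all }k\le n.
\end{equation}

Call a group $H$ over $A$ \textbf{transparent} if $H_*(H;W)=0$ for every $\chi\neq0$ and every right $\Nov_\chi(H;\ZZ)$-module $W$.

\begin{lem}[Transparent groups]\label{lem:transparent}
Every group $A\times D$ is transparent, and so is every ascending HNN extension of it over $A$.
\end{lem}
\begin{proof}
Choose $z\in A$ with $\chi(z)>0$. As $z$ is central, it acts trivially on $H_*(A\times D;W)$, while $1-z$ acts invertibly. So the homology vanishes. An ascending HNN extension has a normal subgroup that is a directed union of conjugates of $A\times D$. Now pass to the limit and use the Hochschild--Serre spectral sequence.
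\end{proof}

\subsection{The homotopical $\Sigma$-sets}

We use two known results. The first is Renz's Hurewicz theorem \cite{Ren88}, \cite[Theorem~C]{BHQ24b}:
\begin{equation}\label{eq:hurewicz}
\Sigma^1(G)=\Sigma^1(G;\ZZ),\qquad\Sigma^n(G)=\Sigma^2(G)\cap\Sigma^n(G;\ZZ)\quad(n\ge2).
\end{equation}
The second is due to Meinert \cite{Mei97}.

\begin{thm}[Actions on $2$-complexes]\label{thm:meinert}
Let $G$ act on a simply connected $2$-complex with finitely many orbits of cells, each cell being fixed pointwise by its stabiliser. Suppose that a character $\chi$ is nonzero on all cell stabilisers, lies in $\Sigma^2$ of each vertex stabiliser, and lies in $\Sigma^1$ of each edge stabiliser. Then $G$ is finitely presented and $\chi\in\Sigma^2(G)$.
\end{thm}

The next lemma is in the spirit of the same article.

\begin{lem}[$\Sigma^2$ of a quotient]\label{lem:quotient}
Let $\tilde G$ be finitely presented, let $0\neq\chi\in\Sigma^2(\tilde G)$, and let $P\subseteq\ker\chi$ be the normal closure of a finite set $\mathcal R$. Let $P_r$ be generated by the elements $g\ell g^{-1}$ with $\ell\in\mathcal R$ and $\chi(g)\ge r$. Then $\chi\in\Sigma^2(\tilde G/P)$ if and only if $P_r=P$ for all $r\in\RR$.
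\end{lem}
\begin{proof}
Let $Y$ be a Cayley $2$-complex of $\tilde G$. A subscript $r$ denotes the subcomplex spanned by the vertices with $\chi\ge r$. There is $\lambda$ such that every inclusion $Y_r\subseteq Y_{r-\lambda}$ is trivial on $\pi_0$ and $\pi_1$. Lifting to $Y$ gives two facts. First, a path in $Y/P$ with endpoints in $Y_r/P$ is homotopic, relative to its endpoints, into $Y_{r-\lambda}/P$. Second, a loop in $Y_{r-\lambda}/P$ that is null in $Y/P$ is null in $Y_{r-2\lambda}/P$.

We have $\pi_1(Y/P)=P$. A Cayley complex $Z$ of $\tilde G/P$ is obtained from $Y/P$ by attaching cells along the translates of loops representing $\mathcal R$. The filtration $(Z_r)$ is essentially connected by the first fact.

Suppose all $P_r$ equal $P$. An edge loop in $Z_r$ is then homotopic in $Y/P$ to a product of conjugates of attaching loops lying in $Z_r$. By the first fact the conjugating paths can be taken in $Y_{r-\lambda}/P$, and by the second the loop is null in $Z_{r-2\lambda}$. Conversely, suppose $\chi\in\Sigma^2(\tilde G/P)$. By the first fact, every conjugacy class of $P$ is represented by an arbitrarily high loop. A sufficiently high loop is null in $Z_r$, so it lies in the normal subgroup $P_r$ of $P$.
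\end{proof}

\begin{prop}[Effective openness]\label{prop:effective}
If $G$ is of type $\Ft_n$, then $\Sigma^n(G)$ is effectively open.
\end{prop}
\begin{proof}
Finite intersections of effectively open cones are effectively open. By \eqref{eq:hurewicz} it therefore suffices to treat $\Sigma^n(G;\ZZ)$ and, if $n\ge2$, $\Sigma^2(G)$.

Fix a partial free resolution $P_n\to\dots\to P_0\to\ZZ$ of finite rank. By the criterion of Bieri and Renz \cite{BR88}, a nonzero $\chi$ lies in $\Sigma^n(G;\ZZ)$ if and only if $\mathrm{id}_\ZZ$ lifts to a chain endomorphism that raises the $\chi$-valuation. Passing to powers, this holds if and only if some lift has all its matrix entries supported where $\chi>0$. Since the word problem of $G$ is recursively enumerable, we can list all lifts, with entries written as sums of words. Each contributes the cone on which all these words are positive.

For $\Sigma^2(G)$ the corresponding criterion \cite{Ren88}, \cite[Theorem~E]{BHQ24a} uses equivariant height-raising self-maps of the Cayley complex. These are given by finite lists of words and van Kampen diagrams, so they can be listed in the same way.
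\end{proof}

\section{Complexes with prescribed Novikov homology}\label{sec:complexes}

Every construction in this section is enumerable, uniformly, when the cones involved are effectively open.

\subsection{A finitely presented module}\label{sec:module}

Let $\KK$ be the field of Hahn series in $X$ with real exponents and rational coefficients. Let $\OO$ be its valuation ring and $\mathfrak m$ the maximal ideal of $\OO$.

\begin{prop}[A cyclic module]\label{prop:module}
Let $\Omega$ be an open cone and $\mathcal C$ a closed coordinate orthant of $A^*$. There are a countable group $B$ and finitely many elements $f_1,\dots,f_r\in\ZZ[A\times B]$, generating a left ideal $\mathfrak a$, with the following properties.
\begin{enumerate}
\item For every $n\ge1$ we have $1\in\mathfrak a+n\ZZ[A\times B]$.
\item For every nonzero $\chi\in\Omega$ there is $\nu$, supported where $\chi>0$, with $1-\nu\in\mathfrak a$.
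\item For every $\chi\in\mathcal C\setminus\Omega$ there is a function $\theta\colon B\to\OO$ with $\theta(1)=1$ such that the additive map $\ZZ[A\times B]\to\KK$, $ab\mapsto X^{\chi(a)}\theta(b)$, vanishes on $\mathfrak a$.
\end{enumerate}
\end{prop}
\begin{proof}
After inverting some $t_i$, we may assume that $\mathcal C$ is given by $\chi(t_i)\ge0$. Let $A_+$ be the monoid generated by the $t_i$. Write $\Omega=\{0\}\cup\bigcup_{k\in I}U_k$, and choose $a_k\in A_+$ with $a_kT_k\subseteq A_+$.

Let $B_0$ be free on $x,y$. Relabel the elements $y^{-j}xy^j-1\in\ZZ B_0$, for $j\in\ZZ$, as
\[u_1,\dots,u_d,\qquad v_k\ (k\in\NN),\qquad w_n\ (n\ge1).\]
For $a=t_1^{m_1}\cdots t_d^{m_d}\in A_+$ put $u(a)=u_1^{m_1}\cdots u_d^{m_d}$. Let $J$ be the left ideal of $\ZZ B_0$ generated by
\[1-nw_n\quad(n\ge1),\qquad u(a_k)-v_k\sum_{t\in T_k}u(a_kt)\quad(k\in I).\]
Let $M_0=\ZZ B_0/J$, with generator $m_0$, and let $H=M_0\rtimes B_0$. We write $b'$ for the copy in $H$ of $b\in B_0$, and $\tau_m\in H$ for the translation by $m\in M_0$. Then $H$ is generated by $x',y'$ and $z:=\tau_{m_0}$. Put
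\[B=(B_0\times H)*\langle c\rangle.\]
Let $M$ be the $\ZZ[A\times B]$-module with one generator $e$ and the following relations, in which $p:=ce$:
\begin{equation}\label{eq:relations}
xx'p=yy'p=p,\qquad(z-1)p=e,\qquad x'e=y'e=ze=e,\qquad t_ie=u_ie.
\end{equation}
These finitely many relations are the $f_i$, so $M=\ZZ[A\times B]/\mathfrak a$.

We claim that $Je=0$. The group $H$ fixes $\ZZ B_0\cdot e$ pointwise, and $bb'p=p$ for all $b\in B_0$. Hence
\[(\tau_{bm_0}-1)p=b'(z-1)b'^{-1}p=b'(z-1)bp=bb'e=be.\]
From $(\tau_{m+m'}-1)p=\tau_m(\tau_{m'}-1)p+(\tau_m-1)p$ it follows that $m\mapsto(\tau_m-1)p$ is a homomorphism $M_0\to\ZZ B_0\cdot e$. It sends $bm_0$ to $be$, which proves the claim.

Thus $e=nw_ne$, which is (1). Since $A$ is central, $ae=u(a)e$ for all $a\in A_+$. Cancelling $a_k$ in the second family of generators of $J$ gives $e=v_k\sum_{t\in T_k}te$ for $k\in I$. This proves (2).

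For (3), let $\chi\in\mathcal C\setminus\Omega$. To each $j\in\ZZ$ assign a scalar $\beta_j$ according to its label:
\[u_i\mapsto X^{\chi(t_i)},\qquad w_n\mapsto\tfrac1n,\qquad v_k\mapsto\Bigl(\sum_{t\in T_k}X^{\chi(t)}\Bigr)^{-1}\ \text{ if }k\in I,\]
and $v_k\mapsto0$ if $k\notin I$. For $k\in I$ we have $\min\chi(T_k)\le0$, and no cancellation occurs in the sum. So every $\beta_j$ lies in $\OO$ and has nonnegative constant term, and $1+\beta_j$ is a unit. Let $B_0$ act on $V_0=\bigoplus_{j\in\ZZ}\OO\epsilon_j$ by $y\epsilon_j=\epsilon_{j+1}$ and $x\epsilon_j=(1+\beta_j)\epsilon_j$. Then $y^{-j}xy^j-1$ multiplies $\epsilon_0$ by $\beta_j$, so $J\epsilon_0=0$. We obtain a $B_0$-map $\rho\colon M_0\to V_0$ with $\rho(m_0)=\epsilon_0$.

Let $V$ be the $\OO$-module of all functions $M_0\to V_0$. Let $B_0$ act on values, and let $H$ act on arguments through its affine action on $M_0$. Take $e\in V$ to be the constant function $\epsilon_0$, and take $p=-\rho$. Define $\lambda\colon V\to\OO$ by letting $\lambda(f)$ be the $\epsilon_0$-coordinate of $f(-m_0)$. Then $\lambda(e)=\lambda(p)=1$, so
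\[cf:=f+\lambda(f)(p-e)\]
is an automorphism of $V$ with $ce=p$. Finally let $a\in A$ act on $V\otimes_\OO\KK$ as the scalar $X^{\chi(a)}$. All the relations \eqref{eq:relations} hold, so $\theta(b)=\lambda(be)$ is as required.
\end{proof}

\subsection{An infinite Koszul complex}

Proposition~\ref{prop:module} controls Novikov homology in degree $0$ only. An infinite tensor power of the presentation controls all degrees.

\begin{prop}[Control in all degrees]\label{prop:koszul}
Let $\Omega$ and $\mathcal C$ be as above. There are a countable group $D$ and a complex $K=(K_k)_{k\ge0}$ of $\ZZ[A\times D]$-modules with the following properties.
\begin{enumerate}
\item Each $K_k$ is of type $\FP_\infty$, and $K\to K\otimes\QQ$ is a quasi-isomorphism.
\item Let $G$ be a group over $A$ containing $Q^+=A\times(D\times\ZZ)$, with $\ZZ$ acting trivially on $K$. Let $\chi\ne0$ and $\Nov=\Nov_\chi(G;R)$. If $\chi\in\Omega$, then $\Nov\Lt_{Q^+}K$ is acyclic. If $\chi\in\mathcal C\setminus\Omega$, then its $H_0$ is nonzero.
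\end{enumerate}
\end{prop}
\begin{proof}
Thompson's group $F$ acts on the set $\DD$ of dyadic rationals in $(0,1)$, preserving the order. It is transitive on $k$-element subsets, and their stabilisers are isomorphic to $F^{k+1}$, which is of type $\FP_\infty$ \cite{BG84}. Put
\[D=B^{(\DD)}\rtimes F,\qquad\Lambda=\ZZ[A\times B^{(\DD)}],\]
where $B^{(\DD)}$ is the restricted direct power. Let $f_{i,s}\in\Lambda$ be the copy of $f_i$ in the coordinate $s\in\DD$. Copies in different coordinates commute.

Let $K_k$ be the free $\Lambda$-module on the symbols $[i_1,s_1;\dots;i_k,s_k]$ with $1\le i_j\le r$ and $s_1<\dots<s_k$. Put
\[\partial[i_1,s_1;\dots;i_k,s_k]=\sum_j(-1)^jf_{i_j,s_j}[i_1,s_1;\dots;\widehat{i_j,s_j};\dots;i_k,s_k].\]
The group $F$ acts by moving the coordinates. So $K_k$ is a sum of $r^k$ copies of $\ZZ[(A\times D)/F^{k+1}]$, and is of type $\FP_\infty$.

Let $\Lambda\to\Gamma$ be a ring homomorphism. Suppose that for each $s$ there are $g_{i,s}\in\Gamma$ with $\sum_ig_{i,s}f_{i,s}=1$, commuting with all $f_{i',s'}$ for $s'\ne s$. Then $\Gamma\otimes_\Lambda K$ is acyclic. Indeed, given a cycle $\sum_\alpha\gamma_\alpha[\alpha]$, choose $s$ larger than all coordinates in the symbols $\alpha$. Up to sign, the cycle is the boundary of $\sum_{\alpha,i}\gamma_\alpha g_{i,s}[\alpha;i,s]$.

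By Proposition~\ref{prop:module}(1), this applies to $\Gamma=\Lambda/n\Lambda$. As $K$ is $\ZZ$-free, its homology is uniquely divisible, which completes (1). For $\chi\in\Omega$ it applies to $\Gamma=\Nov$: write $1-\nu=\sum h_if_i$, and take for $g_{i,s}$ the copy of $(1-\nu)^{-1}h_i$ in the coordinate $s$. Since $K$ is $\Lambda$-free and $A\times B^{(\DD)}$ is normal in $Q^+$, the Hochschild--Serre spectral sequence shows that $\Nov\Lt_{Q^+}K$ is acyclic.

Now let $\chi\in\mathcal C\setminus\Omega$. The module $H_0(K)=\Lambda/\sum\Lambda f_{i,s}$ is generated by the class $m$ of $1$. By Proposition~\ref{prop:module}(3), the formula
\[a\,(b_s)_{s\in\DD}\longmapsto X^{\chi(a)}\prod_s\theta(b_s)\]
defines an additive map $H_0(K)\to\KK$. It sends $m$ to $1$, and $qm$ into $X^{\chi(q)}\OO$ for every $q\in Q^+$. Suppose $\Nov\otimes_{Q^+}H_0(K)=0$. Then $1=\sum_j\nu_jb_j$ with $\nu_j\in\Nov$ and with $b_j\in\ZZ Q^+$ annihilating $m$. The equation survives if we discard from each $\nu_j$ the terms outside $Q^+$. Truncating the $\nu_j$ at a sufficiently large height then gives $m=\nu m$ in $R\otimes H_0(K)$, with $\nu\in RQ^+$ supported where $\chi>0$. This yields $1\in\mathfrak m$, a contradiction.
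\end{proof}

\subsection{Spaces}

\begin{prop}[Realising a rational complex]\label{prop:space}
Let $Q$ be a countable group and $K=(K_k)_{k\ge0}$ a complex of countable $\ZZ Q$-modules for which $K\to K\otimes\QQ$ is a quasi-isomorphism. There is a countable simply connected simplicial set $L'$ with a pointed $Q$-action such that $\rC(L')\simeq K[2]\oplus K[3]$ over $\ZZ Q$.
\end{prop}
\begin{proof}
Let $Y$ be the simplicial $\QQ$-vector space corresponding to $(K\otimes\QQ)[1]$ under the Dold--Kan correspondence. It is connected. Its reduced integral homology is therefore the positive part of the free graded-commutative $\QQ$-algebra on $\pi_*Y$. The self-map $\delta$ of $Y$ given by multiplication by $2$ acts on the $j$-th symmetric power as $2^j$. Evaluating formal sums gives an equivariant chain map from the reduced chains of $Y$ to the chain complex of the simplicial vector space $Y$. It intertwines $\delta_*$ with $2$, and on homology it is the projection to the first symmetric power. Since $2^j-2$ is invertible for $j\ge2$, it induces a quasi-isomorphism
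\[\operatorname{cone}(\delta_*-2)\simeq\operatorname{cone}\bigl(0\colon K[1]\to K[1]\bigr)=K[1]\oplus K[2].\]
Choose pointed simplicial circles $S',S$ and pointed maps $p_1,p_2\colon S'\to S$ of degrees $1$ and $2$. Let $L'$ be the reduced homotopy coequaliser of
\[p_1\wedge\delta,\ \ p_2\wedge\mathrm{id}\colon\ S'\wedge Y\longrightarrow S\wedge Y.\]
Both spaces are simply connected, hence so is $L'$. By the Eilenberg--Zilber theorem, $\rC(L')\simeq\operatorname{cone}(\delta_*-2)[1]$.
\end{proof}

\begin{prop}[An acyclic space]\label{prop:acyclic}
For every open cone $\Theta$ there are a countable acyclic simplicial set $L''$ with a pointed $A$-action, and loops $\ell_1,\dots,\ell_4$ in it, with the following properties.
\begin{enumerate}
\item The loops $a\ell_i$, for $a\in A$, normally generate $\pi_1L''$.
\item If $0\neq\chi\in\Theta$, then for every $r$ those with $\chi(a)\ge r$ already do so.
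\item If $\chi\notin\Theta$, then those with $\chi(a)>0$ do not.
\end{enumerate}
\end{prop}
\begin{proof}
Write $\Theta=\{0\}\cup\bigcup_{k\in I}U_k$. Let $\mathcal X\subseteq2^A$ be the locally compact space of nonempty sets $Z\subseteq A$ such that $Z$ meets $aT_k$ whenever $a\in Z$ and $k\in I$. It is covered by the compact open sets $E_a=\{Z\mid a\in Z\}$, and $aE_1=E_a$.

Let $\Gamma$ be the group of locally constant, compactly supported functions $\mathcal X\to\Hg$, and let $L''$ be its nerve. As a directed union of finite powers of $\Hg$, the group $\Gamma$ is acyclic. If $I$ is recursively enumerable, compactness shows that $\Gamma$ is enumerable. Let $\ell_i$ take the value of the $i$-th generator of $\Hg$ on $E_1$, and be trivial elsewhere. Since $\Hg$ is perfect, the normal closure of the $a\ell_i$ with $a$ in a given subset of $A$ consists of all functions supported in the union of the corresponding $E_a$. This proves (1).

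If $\chi\in U_k$ with $k\in I$, then $\chi$ is unbounded above on every $Z\in\mathcal X$, which proves (2). If $\chi\notin\Theta$, then $Z=\{a\mid\chi(a)\le0\}$ belongs to $\mathcal X$ and lies in no $E_a$ with $\chi(a)>0$. This proves (3).
\end{proof}

\section{Fragmented homomorphisms}\label{sec:frag}

Let $\Pi$ be the incidence graph of the projective plane of order $3$, with one line removed. It is bipartite, with $13$ point vertices and $12$ line vertices. Its girth is $6$ and every vertex has degree at least $3$. Write $E(v)$ for the set of edges at a vertex $v$.

\begin{dfn}
A homomorphism $j\colon H\to U$ is \textbf{fragmented} if there are homomorphisms $j_e\colon H\to U$, one for each edge of $\Pi$, such that for every vertex $v$ the $j_e$ with $e\in E(v)$ have pairwise commuting images and $j=\prod_{e\in E(v)}j_e$.
\end{dfn}

The property survives composition on either side. Its point is that an additive invariant $x$ of $j$ must satisfy $13x=12x$. Such counting resembles Greechie's lattices without states \cite{Gre71}, and plays here the role of mitosis in \cite{BDH80}.

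\begin{lem}[A fragmented embedding]\label{lem:Fr}
There is a functor $\Fr$ from groups to groups with a natural injective fragmented homomorphism $H\to\Fr(H)$. It preserves surjections, direct limits, countability, enumerability and finite presentability.
\end{lem}
\begin{proof}
We define a simple complex of groups on the cone over the barycentric subdivision of $\Pi$. Put $H$ at the apex, $G_e=H\times H$ at each edge $e$, and $G_v=H^{E(v)}$ at each vertex $v$. The apex group embeds diagonally. The map $G_e\to G_v$ sends $(h,h')$ to the tuple with $h$ in position $e$ and $h'$ elsewhere. Let $\Fr(H)$ be the colimit. The maps $j_e(h)=(h,1)\in G_e$ fragment the map from the apex group, and the preservation properties are clear from the presentation.

Give each triangle the Euclidean metric with angles $\pi/6$ at the apex, $\pi/2$ at $e$ and $\pi/3$ at $v$. We check the links in the local developments. At the apex the link is the subdivision of $\Pi$, of girth $12$. At $e$ it is a complete bipartite graph, of girth at least $4$. At $v$ it is the inclusion graph between the cosets of $H$ and the cosets of the $G_e$ in $G_v$. As $|E(v)|\ge3$, distinct $G_e$ intersect in $H$, so this graph has girth at least $6$. The complex of groups is therefore nonpositively curved over a simply connected base. By \cite[Theorem~II.12.28]{BH99}, its local groups embed in the colimit.
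\end{proof}

Call a homomorphism $f\colon H\to H'$ \textbf{$m$-finite} if it is covered by an augmentation-preserving $f$-equivariant chain map between free resolutions of $\ZZ$ whose image, in each degree at most $m$, lies in a finitely generated $\ZZ H'$-submodule. This does not depend on the resolutions, and it survives composition on either side. Every homomorphism to a group of type $\FP_m$ is $m$-finite. If $f_1$ and $f_2$ are $m$-finite, then so is $(f_1,f_2)\colon H\to H_1'\times H_2'$, as one sees from a diagonal approximation and the tensor product of the resolutions.

\begin{lem}[Gaining a degree]\label{lem:gain}
Let $H'$ be finitely generated, let $f\colon H\to H'$ be $m$-finite with $m\ge1$, and let $j\colon H'\to U$ be fragmented. Then $jf$ is $(m+1)$-finite.
\end{lem}
\begin{proof}
Let $C$ be the homogeneous bar resolution of $H$. Let $P$ be a free resolution over $H'$ with $P_0=\ZZ H'$ and $P_1$ finitely generated, and let $P'$ be one over $U$ with $P'_0=\ZZ U$. Choose $f_*\colon C\to P$ and a subcomplex $P^\circ\subseteq P$, spanned by finitely many basis elements, that contains $P_0$, $P_1$ and $f_*(C_k)$ for $k\le m$.

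Choose chain maps $j_{e*}\colon P\to P'$ over the $j_e$ with $j_{e*}(1)=1$. For each vertex $v$, choose a chain map $\mu_v\colon P^{\otimes E(v)}\to P'$ over the product homomorphism $(H')^{E(v)}\to U$ that agrees with $j_{e*}$ on the $e$-th factor $1\otimes\dots\otimes P\otimes\dots\otimes1$. This is possible because these factors generate a subcomplex spanned by part of a basis. Let $W\subseteq P'_{m+1}$ be the submodule generated by the degree $m+1$ parts of all $\mu_v\bigl((P^\circ)^{\otimes E(v)}\bigr)$. It is finitely generated.

Let $\Delta_v\colon C\to C^{\otimes E(v)}$ be the iterated Alexander--Whitney map, and put
\[g_v=\mu_v\circ f_*^{\otimes E(v)}\circ\Delta_v.\]
This is a chain map over $jf$. In degrees at most $m$ its image lies in a finitely generated submodule.

Let $\sigma$ be an $(m+1)$-simplex of $C$. The terms of $\Delta_v\sigma$ whose factors all have degree at most $m$ are sent into $W$. There is one further term for each $e\in E(v)$. Its image under $f_*^{\otimes E(v)}$ has $f_*\sigma$ in position $e$, and elements of $P_0$ of augmentation $1$ elsewhere. Each of the latter has the form $1+\partial q$ with $q\in P_1$. Moreover,
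\[\partial q\otimes f_*\sigma=\partial(q\otimes f_*\sigma)+q\otimes f_*\partial\sigma\]
and $f_*\partial\sigma\in P^\circ$; the same holds up to sign with the factors reversed. So we may replace these elements by $1$, one at a time, and obtain
\[g_v(\sigma)\equiv\sum_{e\in E(v)}j_{e*}f_*\sigma\pmod{W+\partial P'_{m+2}}.\]
Now put
\[g=\sum_{v\text{ a point}}g_v-\sum_{v\text{ a line}}g_v.\]
It is a chain map over $jf$, and it preserves the augmentation since $13-12=1$. Each edge has one end of each kind, so $g(C_{m+1})\subseteq W+\partial P'_{m+2}$. Alter $g$ by boundaries on a basis of $C_{m+1}$ so that it takes values in $W$, and extend it again to higher degrees.
\end{proof}

\begin{prop}[Ascending HNN extensions]\label{prop:HNN}
Let $H=A_0\times U$ with $A_0$ free abelian of finite rank and $U$ finitely generated. Let $\psi=(\psi_0,j)$ be an injective endomorphism of $H$ whose component $j\colon H\to U$ is fragmented. Then $G=\langle H,s\mid shs^{-1}=\psi(h)\rangle$ is of type $\FP_\infty$.
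\end{prop}
\begin{proof}
We first show that $\psi^m$ is $m$-finite. For $m=1$ this is finite generation. If it holds for $m$, then $j\psi^m$ is $(m+1)$-finite by Lemma~\ref{lem:gain}. So is $\psi_0\psi^m$, because $A_0$ is of type $\FP_\infty$. Hence so is $\psi^{m+1}$.

By the Bieri--Eckmann criterion \cite[Section~VIII.4]{Bro82}, it suffices to show that $H_k(G;V)=0$ for $k\ge1$ and every direct power $V=\prod\ZZ G$. The Bass--Serre tree gives an exact sequence
\[0\to\ZZ[G/H]\xrightarrow{1-\tau}\ZZ[G/H]\to\ZZ\to0,\qquad\tau(gH)=gs^{-1}H.\]
So we need $1-\tau$ to be bijective on $H_k(H;V)$ for $k\ge1$, and injective for $k=0$. The latter holds because $H_0(H;V)=\prod\ZZ[G/H]$, the group $H$ being finitely generated.

Let $1\le k<m$, and let $P$ be a free resolution over $H$. Represent $\psi^m$ by a chain map whose image in degrees at most $m$ lies in a subcomplex $P^\circ$ spanned by finitely many basis elements. In these degrees $\tau^m$ is represented by the composite
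\[V\otimes_HP\to\prod(\ZZ G\otimes_HP)\to\prod(\ZZ G\otimes_HP^\circ)=V\otimes_HP^\circ\to V\otimes_HP.\]
The second complex is exact in positive degrees. So $\tau^m=0$ on $H_k(H;V)$, and $1-\tau$ is bijective there.
\end{proof}

We record the following consequence. Apart from the remark about characters, its second assertion is the theorem of \cite{OAI26}.

\begin{cor}[Overgroups without characters]\label{cor:embed}
Every group of type $\FP_\infty$ embeds in a group $U$ of type $\FP_\infty$ with $\Hom(U,\RR)=0$. Every finitely generated enumerable group embeds in such a group of type $\Ft_\infty$.
\end{cor}
\begin{proof}
Choose a finite generating set, and amalgamate a copy of $\Hg$ along each generator of infinite order. This kills all characters and preserves both $\FP_\infty$ and $\Ft_\infty$.

By \cite{Hig61}, some finitely presented group $U_0$ contains all finitely generated enumerable groups, and in particular $\Fr(U_0)$. So $U_0$ has an injective fragmented endomorphism. The ascending HNN extension is finitely presented and of type $\FP_\infty$, hence of type $\Ft_\infty$.
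\end{proof}

\section{Proof of Theorem~\ref{thm:C}}\label{sec:groups}

\subsection{Free extensions}

In this section a \textbf{complex} is a semisimplicial set in which the vertices of each simplex are distinct. Closed simplices are then embedded, and are fixed pointwise by their stabilisers. Given a simplicial set, forget its degeneracies and subdivide barycentrically. This functorially produces a complex of the same homotopy type, with simplices in every dimension. We apply this to $L$ without changing notation.

A \textbf{pair} $(G,X)$ is a countable group over $A$ acting on a connected countable complex. It is an \textbf{extension} of $(Q,L)$ if $Q$ is a subgroup of $G$ over $A$ and $L$ is a $Q$-invariant subcomplex of $X$.

\begin{dfn}
The extension is \textbf{free} if the following hold.
\begin{enumerate}
\item[(F1)] The map $\ZZ G\otimes_{\ZZ Q}\rC(L)\to\rC(X)$ is a quasi-isomorphism.
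\item[(F2)] The loops $g\ell$, with $g\in G$ and $\ell$ in $L$, normally generate $\pi_1X$.
\item[(F3)] If a loop in $L$ lies in the normal closure in $\pi_1X$ of such loops $g_1\ell_1,\dots,g_m\ell_m$, then it lies in the normal closure in $\pi_1L$ of those with $g_i\in Q$.
\end{enumerate}
\end{dfn}

A free extension of a free extension is free. So is the direct limit of a sequence of free extensions of $(Q,L)$, along maps that restrict to the identity on $(Q,L)$ but need not be injective. Indeed, homology and induction commute with direct limits, and any equality of elements or simplices, or any homotopy of loops, already occurs at a finite stage.

\begin{lem}[Gluing along simplices]\label{lem:glue}
Let $(G,X)$ be a pair. Each of the following constructions gives a free extension $(G',X')$.
\begin{enumerate}
\item Take countably many simplices $\sigma_j$, with stabilisers $H_j$, and countable overgroups $\Phi_j\supseteq H_j$ over $A$. Let $G'$ be obtained from $G$ by amalgamating each $\Phi_j$ along $H_j$. Let $X'$ be the quotient of $G'\times_GX$ in which $\Phi_j$ fixes $\sigma_j$. The stabiliser in $G'$ of a simplex $\tau$ of $X$ is generated by its stabiliser in $G$ and the groups $g\Phi_jg^{-1}$ for which $g\in G$ and $\tau$ is a face of $g\sigma_j$, possibly $g\sigma_j$ itself.
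\item Take countably many pairs $(\sigma_j,\tau_j)$ of simplices of equal dimension. Let $G'$ be the free product of $G$ and the free group on letters $r_j$, with $\pi(r_j)=1$. Let $X'$ be the quotient of $G'\times_GX$ in which $r_j\sigma_j=\tau_j$.
\end{enumerate}
\end{lem}
\begin{proof}
In both cases $G'$ is the fundamental group of a graph of groups, and $X'$ is the colimit of a system of complexes over the Bass--Serre tree. The vertices $g'G$ carry copies of $X$. All other vertices and all edges carry closed simplices, and the edge maps are injective. Hence each copy of $X$ embeds, and $X'$ is a complex. The map from the homotopy colimit to $X'$ is a homotopy equivalence, since over each open simplex it is a product with a subtree. So $X'$ is homotopy equivalent to a wedge of the copies of $X$, and (F1)--(F3) follow.

In case (1), the identifications are generated by $(g',\tau)\sim(g'g\phi g^{-1},\tau)$, where $\phi\in\Phi_j$ and $\tau$ is a face of $g\sigma_j$. This gives the stabilisers.
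\end{proof}

\subsection{Making all stabilisers finite}

We want to enlarge every simplex stabiliser to a transparent group of type $\FP_\infty$. Enlarging one stabiliser changes those of all its faces, and there is no top dimension from which to start. We therefore look for a pair that reproduces itself when all stabilisers are enlarged at once.

\begin{thm}[A homogeneous extension]\label{thm:homogeneous}
Let $(Q,L)$ be a pair with simplices in every dimension. Then $(Q\times\ZZ,L)$ has a free extension $(G,X)$ with the following properties.
\begin{enumerate}
\item $G$ is transitive on $k$-simplices for every $k$.
\item All simplex stabilisers are transparent, are of type $\FP_\infty$, and map onto $A$.
\item A vertex stabiliser has the form $A\times U$ with $\Hom(U,\RR)=0$. If $(Q,L)$ is enumerable, then $U$ can be taken of type $\Ft_\infty$.
\item Every character of $G$ factors through $A$.
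\end{enumerate}
\end{thm}
\begin{proof}
\emph{Step 1: transitivity.} Choose a $k$-simplex $\sigma_k$ of $L$ for each $k$. Apply Lemma~\ref{lem:glue}(2) to all pairs $(\sigma_k,\tau)$ with $\tau$ a $k$-simplex of $L$, allowing repetitions. We obtain a free extension $(Q_1,L_1)$ that is transitive in every dimension. Let $S_k$ be the stabiliser of $\sigma_k$ in $Q_1$.

\emph{Step 2: an operation on normal subgroups.} For each $k$ let $W_k$ be a free group on $d+2$ letters. Make it a group over $A$ by sending the first $d$ letters to $t_1,\dots,t_d$ and the last two to $1$. Apply Lemma~\ref{lem:glue}(1) to $(Q_1,L_1)$ with the overgroups $S_k*W_k$. This gives a free extension $(\Lambda,Y)$ with
\[\Lambda=Q_1*W_0*W_1*\cdots,\]
in which $\sigma_k$ has stabiliser
\begin{equation}\label{eq:stab}
\Lambda_k=\bigl\langle S_k,\ qW_jq^{-1}\bigm|q\in Q_1,\ \sigma_k\text{ a face of }q\sigma_j\bigr\rangle.
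\end{equation}
Call a normal subgroup $N\subseteq\ker\pi$ of $\Lambda$ \emph{admissible} if $(\Lambda/N,N\backslash Y)$ is a free extension of $(Q_1,L_1)$. The trivial subgroup is admissible, and so is the union of an ascending sequence of admissible subgroups.

We recall the two-generator embedding theorem in its uniform version \cite[proof of Theorem~IV.3.1]{LS77}. There are computable words $\omega_1,\omega_2,\dots$ in two letters $a,b$ such that any group $\Gamma=\langle x_1,x_2,\dots\mid\mathcal R\rangle$ embeds, by $x_i\mapsto\omega_i$, in
\[\Psi(\Gamma)=\langle a,b\mid r(\omega_1,\omega_2,\dots),\ r\in\mathcal R\rangle.\]
Fix once and for all a generating sequence of each $\Fr(\Lambda_k)$.

Let $N$ be admissible, and let $H_k$ be the image of $\Lambda_k$ in $\Lambda/N$. This is the stabiliser of $\sigma_k$. The group $\Fr(H_k)$ inherits a generating sequence, and we put
\[\Phi_k=A\times\Psi(\Fr(H_k)).\]
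Embed $H_k$ in $\Phi_k$ by $\pi$ in the first coordinate and by the fragmented embedding in the second. Let $(G',X')$ be the free extension of $(\Lambda/N,N\backslash Y)$ given by Lemma~\ref{lem:glue}(1) for these overgroups. Define
\[\vartheta\colon\Lambda\to G'\]
to be the inclusion on $Q_1$, and to send the letters of $W_k$ to the generators $t_1,\dots,t_d,a,b$ of $\Phi_k$. The image of $W_k$ in $\Lambda/N$ lies in $H_k\subseteq\Phi_k$, so $\vartheta$ is onto. Put $N'=\ker\vartheta$.

We claim that $\vartheta(\Lambda_k)$ is the stabiliser of $\sigma_k$ in $G'$. By \eqref{eq:stab}, it is generated by $S_k$ and the groups $q\Phi_jq^{-1}$ with $q\in Q_1$ and $\sigma_k$ a face of $q\sigma_j$. So it fixes $\sigma_k$, and by \eqref{eq:stab} again it contains $H_k$. Suppose that $\sigma_k$ is a face of $g\sigma_j$ with $g\in\Lambda/N$. By transitivity, $\sigma_k$ is the corresponding face of $q\sigma_j$ for some $q\in Q_1$. Then $gq^{-1}\in H_k$, so $g\Phi_jg^{-1}\subseteq\vartheta(\Lambda_k)$. The claim follows from Lemma~\ref{lem:glue}(1).

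Consequently $\vartheta$ and the identity of $L_1$ induce an isomorphism
\begin{equation}\label{eq:iso}
(\Lambda/N',N'\backslash Y)\cong(G',X'),
\end{equation}
and $N'$ is admissible.

\emph{Step 3: a fixed point.} The groups $H_k$, $\Fr(H_k)$, $\Phi_k$ and $G'$ depend functorially on $N$, compatibly with $\vartheta$, and their formation commutes with direct limits. So the operation $N\mapsto N'$ preserves inclusions and ascending unions. Put
\[N_0=1,\qquad N_{m+1}=N_m',\qquad N=\bigcup_mN_m.\]
The sequence is ascending, $N$ is admissible, and $N'=N$.

For this $N$, compose the inclusion $(\Lambda/N,N\backslash Y)\subseteq(G',X')$ with the inverse of \eqref{eq:iso}. We obtain an injective self-map $\varphi$ of $(\Lambda/N,N\backslash Y)$, over $A$, which is the identity on $(Q_1,L_1)$. Identify $\Phi_k$ with the image of $W_k$ in $\Lambda/N$. Then
\[\varphi(H_k)\subseteq\Phi_k\subseteq H_k,\]
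and $\varphi\colon H_k\to\Phi_k$ is the embedding of Step~2. In particular, the endomorphism $\varphi|_{\Phi_k}$ satisfies the hypotheses of Proposition~\ref{prop:HNN}.

Let $(G_\infty,X_\infty)$ be the direct limit along $\varphi$. It is a free extension of $(Q,L)$, and $\varphi$ induces an automorphism $s$ of it. Put $\hat G=G_\infty\rtimes\langle s\rangle$, with $\pi(s)=1$. The element $s$ centralises $Q_1$ and fixes $L_1$, and $\hat G/(Q\times\langle s\rangle)=G_\infty/Q$. So $(\hat G,X_\infty)$ is a free extension of $(Q\times\ZZ,L)$, transitive in every dimension. The stabiliser of $\sigma_k$ is
\[\hat H_k=\Bigl(\bigcup_ns^{-n}H_ks^n\Bigr)\rtimes\langle s\rangle=\Bigl(\bigcup_ns^{-n}\Phi_ks^n\Bigr)\rtimes\langle s\rangle.\]
This is the ascending HNN extension of $\Phi_k$ along $\varphi$. It is of type $\FP_\infty$ by Proposition~\ref{prop:HNN}, and transparent by Lemma~\ref{lem:transparent}.

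Suppose $(Q,L)$ is enumerable. Then so is $(Q_1,L_1)$, and generators of $S_k$ and $\Lambda_k$ can be listed, uniformly in $k$. From a list of $N_m$ we can list the relations of $H_k$, $\Fr(H_k)$, $\Phi_k$ and $G'$, and hence list $N_{m+1}$. Thus $\hat G$ and its finitely generated subgroup $\hat H_0$ are enumerable.

\emph{Step 4: the vertex stabiliser.} Embed $\hat H_0$ in a group $U$ as in Corollary~\ref{cor:embed}, and then in $A\times U$ by $h\mapsto(\pi(h),h)$. Let $(G,X)$ result from Lemma~\ref{lem:glue}(1) for the single vertex $\sigma_0$. Stabilisers in positive dimension do not change, so (1)--(3) hold.

Let $\xi$ be a character of $G$. After subtracting an element of $A^*$, we may assume that it vanishes on $A\times U$. Then $g\sigma_0\mapsto\xi(g)$ is a function on the vertices. By transitivity it increases by the same amount $c$ along every edge, and a triangle gives $2c=c$. As $X$ is connected, $\xi=0$. This proves (4).
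\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Take $(G,X)$ as in Theorem~\ref{thm:homogeneous}, and consider the exact triangle
\[\rC(X)\to C(X)\to\ZZ\to\rC(X)[1].\]
Each $C_k(X)$ is a permutation module on one orbit whose stabiliser is of type $\FP_\infty$, so $C(X)$ is of finite type. The complex $\rC(L)$ is of finite type over $Q\times\ZZ$, so $\rC(X)$ is of finite type by (F1). Hence $G$ is of type $\FP_\infty$. Since the stabilisers are transparent, Shapiro's lemma shows that $\Nov\Lt_GC(X)$ is acyclic. The triangle and (F1) now give the isomorphism.
\end{proof}

\section{Proof of Theorems~\ref{thm:A} and~\ref{thm:B}}\label{sec:proof}

\begin{thm}[Prescribing both sequences]\label{thm:main}
Let $\Theta$ and $\Omega_3\supseteq\Omega_4\supseteq\cdots$ be open cones in $A^*$. There is a group $G$ of type $\FP_\infty$ over $A$, with $\pi$ onto and $\Hom(G,\RR)=A^*$, such that for $R\in\{\ZZ,\QQ\}$
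\[\Sigma^2(G;R)=A^*,\qquad\Sigma^n(G;R)=\Omega_n\quad(n\ge3).\]
If $\Theta$ is effectively open and the $\Omega_n$ are uniformly so, then $G$ can be taken of type $\Ft_\infty$ with $\Sigma^2(G)=\Theta$.
\end{thm}
\begin{proof}
For each $n\ge3$ and each of the $2^d$ closed orthants $\mathcal C$, let $D^{n,\mathcal C}$ and $K^{n,\mathcal C}$ be given by Proposition~\ref{prop:koszul} for the cone $\Omega_n$. Put
\[Q=A\times\bigoplus_{n,\mathcal C}D^{n,\mathcal C},\qquad K=\bigoplus_{n,\mathcal C}\operatorname{Ind}_{A\times D^{n,\mathcal C}}^QK^{n,\mathcal C}[n-3].\]
Only finitely many summands contribute to each degree, so $K$ is of finite type. Let $L'$ be given by Proposition~\ref{prop:space} for $K$. Let $L''$ and $\ell_1,\dots,\ell_4$ be given by Proposition~\ref{prop:acyclic} for $\Theta$, with $Q$ acting through $A$. The wedge $L=L'\vee L''$ satisfies
\[\rC(L)\simeq K[2]\oplus K[3],\qquad\pi_1L=\pi_1L''.\]
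Let $(G,X)$ be given by Theorem~\ref{thm:homogeneous}. By the proof of Theorem~\ref{thm:C}, the group $G$ is of type $\FP_\infty$, and for $\chi\ne0$ we have
\[H_k(G;\Nov)\cong\bigoplus_{n,\mathcal C}\bigl(H^{n,\mathcal C}_{k-n}\oplus H^{n,\mathcal C}_{k-n-1}\bigr),\qquad H_i^{n,\mathcal C}:=H_i\bigl(\Nov\Lt_{A\times D^{n,\mathcal C}\times\ZZ}K^{n,\mathcal C}\bigr).\]
These groups vanish for $k\le2$. If $\chi\in\Omega_m$, then $\chi\in\Omega_n$ for all $n\le m$, so $H_k(G;\Nov)=0$ for all $k\le m$. If $\chi\notin\Omega_m$, choose an orthant $\mathcal C$ containing $\chi$. Then $H_0^{m,\mathcal C}\neq0$, so $H_m(G;\Nov)\ne0$. By \eqref{eq:sikorav}, the homological $\Sigma$-sets are as stated.

Now assume the computability hypotheses. Then $(Q,L)$ is enumerable, so we may take the vertex stabiliser $A\times U$ of type $\Ft_\infty$. Let $\tilde G$ be the group of lifts of elements of $G$ to the universal cover $\tilde X$, and let $P=\pi_1X$, so that $G=\tilde G/P$. The action of $\tilde G$ on $\tilde X$ has one orbit of simplices in each dimension, with the same stabilisers as before.

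Let $\chi\neq0$. It is nonzero on every stabiliser. It lies in $\Sigma^2(A\times U)$ because it is nonzero on the centre \cite[Theorem~G]{BHQ24a}. It lies in $\Sigma^1$ of an edge stabiliser by transparency, \eqref{eq:sikorav} and \eqref{eq:hurewicz}. By Theorem~\ref{thm:meinert}, $\tilde G$ is finitely presented and $\chi\in\Sigma^2(\tilde G)$.

By (F2) and Proposition~\ref{prop:acyclic}(1), $P$ is the normal closure in $\tilde G$ of $\ell_1,\dots,\ell_4$. So $G$ is finitely presented, and hence of type $\Ft_\infty$. The subgroup $P_r$ of Lemma~\ref{lem:quotient} is the normal closure in $\pi_1X$ of the loops $g\ell_i$ with $g\in G$ and $\chi(g)\ge r$.

Suppose $\chi\in\Theta$. By Proposition~\ref{prop:acyclic}(2), every loop in a translate $gL$ lies in the normal closure of the loops $ga\ell_i$ with $\chi(ga)\ge r$. So $P_r=P$ by (F2). If $\chi\notin\Theta$, then $P_1\ne P$ by (F3) and Proposition~\ref{prop:acyclic}(3). Lemma~\ref{lem:quotient} now gives $\Sigma^2(G)=\Theta$.
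\end{proof}

Theorem~\ref{thm:A} is the first assertion of Theorem~\ref{thm:main}. For Theorem~\ref{thm:B}, take $\Theta=\Omega_2$ and apply \eqref{eq:hurewicz}. A finite sequence of effectively open cones becomes a uniform one when its last term is repeated, and the converse is Proposition~\ref{prop:effective}.

\section{Applications}\label{sec:appl}

\subsection{The limit $\Sigma$-set and kernels of characters}

\begin{cor}[The limit $\Sigma$-set]
A subset of $\RR^d$ is $\Sigma^\infty(G;\ZZ)$ for some group $G$ of type $\FP_\infty$ with character space $\RR^d$ if and only if it is a countable intersection of open cones.
\end{cor}
\begin{proof}
Necessity is the openness theorem. For sufficiency, apply Theorem~\ref{thm:A} to the finite partial intersections.
\end{proof}

The kernels of the epimorphisms $G\to\ZZ$ are parametrised by $\mathbb P^{d-1}(\QQ)$, which we give the real topology. The kernel of $\chi$ is of type $\FP_n$ precisely if $\pm\chi\in\Sigma^n(G;\ZZ)$, and of type $\Ft_n$ precisely if $\pm\chi\in\Sigma^n(G)$ \cite{BR88,Ren88}.

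\begin{cor}[Finiteness lengths of kernels]
A function $\lambda\colon\mathbb P^{d-1}(\QQ)\to\{2,3,\dots,\infty\}$ has the form
\[\lambda(\chi)=\sup\{n\mid\ker\chi\text{ is of type }\FP_n\}\]
for some group of type $\FP_\infty$ with character space $\RR^d$ if and only if it is lower semicontinuous.
\end{cor}
\begin{proof}
Necessity follows from openness. Conversely, let $\Omega_n$ consist of $0$ and the complement of the closure of the union of the lines with $\lambda<n$. By lower semicontinuity, a rational line lies in $\Omega_n$ exactly when $\lambda\ge n$ on it. Apply Theorem~\ref{thm:A}.
\end{proof}

\begin{cor}[Two groups of type $\Ft_\infty$]
There are groups $G_1,G_2$ of type $\Ft_\infty$, with character space $\RR^2$, such that:
\begin{enumerate}
\item for all coprime $p,q$, the kernel of $(p,q)\colon G_1\to\ZZ$ is of type $\Ft_{|p|+|q|}$ but not of type $\Ft_{|p|+|q|+1}$;
\item the set of $k\in\NN$ for which the kernel of $(1,k)\colon G_2\to\ZZ$ is of type $\Ft_\infty$ is $\Pi^0_2$-complete.
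\end{enumerate}
\end{cor}
\begin{proof}
We apply Theorem~\ref{thm:B}, describing each $\Omega_n$ by the punctured lines that it omits. For $G_1$, omit the lines through the coprime pairs with $|p|+|q|<n$. For $G_2$, omit the line through $(0,1)$, and the line through $(1,k)$ whenever the $k$-th recursively enumerable set has fewer than $n$ elements. Both sequences are uniformly effectively open. In the second case the kernel of $(1,k)$ is of type $\Ft_\infty$ exactly when the $k$-th set is infinite, which is a $\Pi^0_2$-complete condition.
\end{proof}

\subsection{Remaining questions}

Proposition~\ref{prop:space} needs a suspension, and Theorem~\ref{thm:C} shifts degrees once more. This is why the homological sequence starts in degree three.

\begin{ques}
Can $\Sigma^1(G)$ and $\Sigma^2(G;\ZZ)$ be prescribed together with the higher sets, or are there further restrictions in these degrees?
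\end{ques}

Computability entered only when the vertex stabiliser was embedded in a finitely presented group. The counting argument that makes it necessary for discrete groups does not apply to compactly presented groups.

\begin{ques}
Is every sequence of open cones $\Omega_2\supseteq\Omega_3\supseteq\cdots$ the sequence of homotopical $\Sigma$-sets of a TDLC group of type $\mathrm C_\infty$?
\end{ques}

\end{document}
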